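\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Res}{\operatorname*{Res}}

\title{Residues of the Universe Fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frost and Lotter attach a polyhedral fan, the universe fan, to a lattice with a nestable set, and define a cosmological wavefunction as its Laplace transform. Their factorization theorem expresses each residue of this function through an amplitude and a smaller wavefunction. We give a short proof of the theorem, including the list of poles and the product decomposition of links.

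The geometry reduces to one evaluation: each linear form defining the fan takes the value $0$ or $1$ on the vector of a causal region. This gives both the rays and the links, without lightcone subdivisions or cosmological polytopes. The residues turn out to factorize for every nestable set, and the stability hypothesis serves only to identify the two factors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Nested set complexes record how the boundary divisors of a wonderful compactification meet \cite{DP95}, and they make sense for a building set in any finite lattice \cite{FK04}. They have a recursive structure: links are joins of smaller complexes of the same kind \cite{Zel06,CFL26}. After a Laplace transform, this structure becomes the factorization of an amplitude at its poles \cite{Lam24}. Frost and Lotter \cite{FL26} built a further object from nested sets, the \emph{universe fan}, and proved that its Laplace transform also factorizes. In this paper we give a short proof of their theorem.

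The question comes from cosmology. The contribution of one Feynman graph to the wavefunction of the universe is computed by a cosmological polytope. Its poles are indexed by connected subgraphs, and flat space amplitudes appear in its residues \cite{ABP17,Ben18}. The universe fan places the dual cones of many such polytopes in one vector space, so that the factorization becomes a statement about the sum over all trees.

\subsection{Nested sets and causal regions}

We use the terminology of \cite{FL26}. Let $L$ be a finite lattice with bottom $\hat 0$ and top $\hat 1$. A set $\cG\subseteq L\setminus\{\hat 0\}$ containing $\hat 1$ is \emph{nestable} if
\begin{equation}\label{eq:nestable}
a\wedge b\neq\hat 0\quad\Longrightarrow\quad a\vee b\in\cG\qquad(a,b\in\cG).
\end{equation}
A set $N\subseteq\cG$ is \emph{nested} if no antichain in $N$ with two or more elements has its join in $\cG$. The pair $(L,\cG)$ is a \emph{nestoid} if, for each $h\in\cG$, the maximal nested subsets of $\cG\cap[\hat 0,h]$ all have the same size. It is \emph{stable} if $a\vee b_1\vee\dots\vee b_n\notin\cG$ whenever $a,b_1,\dots,b_n\in\cG$, $n\geq1$, and $a\vee b_j\notin\cG$ for every $j$.

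A \emph{causal region} is a nested set $R=\{f,g_1,\dots,g_k\}$, with $k\geq 0$, in which the $g_i$ form an antichain strictly below $f$. We define its \emph{interior} to be
\[
I(R):=\{a\in\cG \mid a<f,\ \text{and } a\not\leq g_i\text{ for all }i\}.
\]

\begin{ex}\label{ex:polygon}
Let $L$ be the boolean lattice on $\{1,\dots,n\}$ and $\cG$ the set of nonempty intervals. The intervals other than $\hat 1$ label the diagonals of an $(n+2)$-gon, and $\hat 1$ labels a side. Maximal nested sets are triangulations, and causal regions are subpolygons. A diagonal of a subpolygon cuts it into two smaller subpolygons. Our proof uses this operation in an arbitrary lattice.
\end{ex}

\subsection{The wavefunction and its residues}

Let $\RR^{2\cG}$ have basis $a^+,a^-$ and dual basis $p_a,m_a$, for $a\in\cG$. The \emph{causal forms} are
\[
p_a,\qquad m_a,\qquad F_a:=\sum_{b>a}p_b-\sum_{b\geq a}m_b\qquad(a\in\cG),
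\]
where $b$ runs over $\cG$. For a nested set $N$, let $\RR^{2N}$ be the span of the $a^\pm$ with $a\in N$, and put
\[
U_N:=\{x\in\RR^{2N}\mid \ell(x)\geq 0\text{ for every causal form }\ell\}.
\]
These cones and their faces form the \emph{universe fan} $\cU_\cG$. The orthants $\RR_+^{2N}$ and their faces form the \emph{doubled nested set fan} $\Sigma^{2\cG}$. With $E=\sum_a(E_a^+p_a+E_a^-m_a)$, the \emph{wavefunction} and the \emph{amplitude} are the rational functions
\[
\Psi(L,\cG):=\sum_N\int_{U_N}e^{-E(x)}\,dx,\qquad
A(L,\cG):=\sum_N\ \prod_{h\in N\setminus\{\hat 1\}}\frac1{E_h^+E_h^-},
\]
where $N$ runs over the maximal nested sets. A causal region $R=\{f,g_1,\dots,g_k\}$ determines
\[
w_R:=f^++\sum_i g_i^-,\qquad E_R:=E(w_R)=E_f^++\sum_iE_{g_i}^-,
\]
and the two sets
\begin{align*}
\cG_1&:=\{a\in\cG\mid a\leq f,\text{ and for each }i\text{ either }a>g_i\text{ or }a\vee g_i\notin\cG\},\\
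\cG_2&:=\{a\in\cG\mid a\geq f,\text{ or }a\vee f\notin\cG,\text{ or }a\leq g_i\text{ for some }i\}.
\end{align*}
We write $\cU_\cG/\langle w_R\rangle$ for the \emph{link} of $w_R$, the fan formed by the images modulo $\RR w_R$ of the cones containing $w_R$. The residue of a function $\Phi$ at $E_R=0$ is the restriction of $E_R\Phi$ to that hyperplane. The result to be proved is \cite[Theorems 3.6 and 3.13, Corollaries 3.10 and 3.14]{FL26}.

\begin{thm*}[Proposition \ref{prop:rays}, Corollaries \ref{cor:res}, \ref{cor:stable} and \ref{cor:total}]
Let $(L,\cG)$ be a nestoid.
\begin{enumerate}
\item The cone $U_N$ has the extreme rays $\RR_+w_R$, for the causal regions $R\subseteq N$. The poles of $\Psi(L,\cG)$ are exactly the hyperplanes $E_R=0$, and they are simple.
\item If $(L,\cG)$ is stable and $R$ is a causal region, then $([\hat 0,f],\cG_1)$ and $(L,\cG_2)$ are stable nestoids, and
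\begin{gather}
\cU_\cG/\langle w_R\rangle\ \cong\ \Sigma^{2\cG_1}/\langle f^+,f^-\rangle\times\cU_{\cG_2}/\langle w_R\rangle,\label{eq:link}\\
\Res_{E_R=0}\Psi(L,\cG)=A^{\mathrm{sh}}([\hat 0,f],\cG_1)\cdot\Res_{E_R=0}\Psi(L,\cG_2).\label{eq:res}
\end{gather}
Here $A^{\mathrm{sh}}$ is the amplitude after the substitution $E_h^\pm\mapsto E_h^\pm\pm\sum_{g_i<h}E_{g_i}^-$.
\item The total energy residue is $\Res_{E_{\hat 1}^+=0}\Psi(L,\cG)=A(L,\cG)$.
\end{enumerate}
\end{thm*}

Equation \eqref{eq:res} says that $\Psi(L,\cG)$ and $A^{\mathrm{sh}}\,\Psi(L,\cG_2)$ have the same polar part along $E_R=0$. In \cite{FL26} this is written as $E_R^{-1}\Res\Psi(L,\cG)=A^{\mathrm{sh}}\,\Psi(L,\cG_2)$. Stability cannot be dropped from \eqref{eq:res} (Example \ref{ex:unstable}). However, we obtain both \eqref{eq:res} and (3) from a single product formula, Corollary \ref{cor:res}, which holds for every nestable set.

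\subsection{Cutting a region}

Every causal form is $0$ or $1$ on $w_R$ (Lemma \ref{lem:values}). We apply this fact to a region read off from a point of the fan, and obtain the rays. We then apply it to the two halves into which an interior element $h$ cuts $R$. Among the causal forms that vanish at $w_R$, only $p_h$ is nonzero on one half, and only $m_h$ on the other. So the halves split off from the link as an orthant, and their energies are the shifted variables.

The linear map $\sigma$ in Section \ref{sec:links}, and the idea of keeping only the inequalities that are tight at $w_R$, are due to Frost and Lotter. The simplification lies in what is needed to use them. In \cite{FL26} the rays are derived from the lightcone subdivisions developed in Sections 4 and 5 of that paper, and the same subdivisions justify the Laplace transform. The link is found by pulling back the forms $F_a$ under $\sigma$ case by case. The nested sets containing $R$ are found by iterating a factorization at one element, and the total energy residue has its own argument. Here Lemma \ref{lem:values} replaces both the subdivisions and the pullback computation, and the nested sets are split in one step.

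For a single graph, the analogue of Lemma \ref{lem:values} is the incidence of vertices and facets of the cosmological polytope \cite{ABP17}. The dual of that polytope was recently identified with an order polytope \cite{FG26}, and its dual cone was described by the corresponding order inequalities \cite{AFGV26}. Together with \cite{Sta86}, this gives another route to the rays of one cone $U_N$, in coordinates that depend on the Hasse diagram of $N$. We need no such coordinates, although our subtraction argument for the rays is the familiar one for order cones. The only outside input is a standard fact on Laplace transforms, proved in Appendix \ref{app:laplace}. The results of \cite{FL26} on the face lattice and on refinements are separate from the theorem above, and we do not treat them.

\section{Lattices and Nested Sets}

In this section we split the nested sets containing a causal region into an inner and an outer part. We then use stability to recognize the two parts as nested sets of $\cG_1$ and $\cG_2$.

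\subsection{Splitting along a region}

Let $\cG$ be any nestable set. We use \eqref{eq:nestable} in two ways. First, two elements of a nested set with a common lower bound in $\cG$ are comparable. Second, we have the following variant of \cite[Lemma 2.22]{FL26}.
\begin{quote}
\emph{Raising.} If the join of $B\subseteq\cG$ lies in $\cG$, this remains true when an element $a\in B$ is replaced by any $r\in\cG$ with $r\geq a$.
\end{quote}
Indeed, the new join is $r\vee\bigvee B$, and $r\wedge\bigvee B\geq a>\hat 0$.

Fix a causal region $R=\{f,g_1,\dots,g_k\}$ and write $I=I(R)$.

\begin{dfn}[Inner and outer sets]
A set $K\subseteq I$ is \emph{inner} if $K\cup R$ is nested. A nested set $M$ is \emph{outer} if $R\subseteq M$ and $M\cap I=\emptyset$.
\end{dfn}

\begin{lem}\label{lem:split}
The nested sets containing $R$ are exactly the unions $K\cup M$ of an inner set and an outer set. Such a union is maximal if and only if $K$ is a maximal inner set and $M$ is a maximal outer set.
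\end{lem}

\begin{proof}
A nested set $N\supseteq R$ is the union of the inner set $N\cap I$ and the outer set $N\setminus I$. Conversely, suppose that an antichain $B\subseteq K\cup M$ with $|B|\geq 2$ has its join in $\cG$. Since $M$ is nested, $B$ meets $K$. Hence each element of $B$ is strictly below $f$ or incomparable with $f$.

If some element is incomparable with $f$, raise all elements below $f$ to $f$. This gives an antichain in $M$. Otherwise each element of $B\setminus K$ lies below some $g_i$, and we raise it to that $g_i$. This gives an antichain in $K\cup R$, because a $g_i$ that was used lies neither above an element of $K$ nor below an element of $B$. In both cases the new antichain has at least two elements and its join is in $\cG$, a contradiction.

The last assertion holds because $K$ and $M$ can be chosen independently.
\end{proof}

\subsection{Stable nestoids}

\begin{lem}\label{lem:stable}
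If $(L,\cG)$ is a stable nestoid, so are $([\hat 0,f],\cG_1)$ and $(L,\cG_2)$. The maximal nested sets of $\cG_1$ are the sets $K\cup\{f\}$ with $K$ maximal inner. Those of $\cG_2$ are the maximal outer sets.
\end{lem}

\begin{proof}
Call $a,b\in\cG$ \emph{compatible} if they are comparable or $a\vee b\notin\cG$. By stability, a set is nested exactly when its elements are pairwise compatible. Let $\cS$ be the set of elements compatible with every element of $R$. Then
\[
\cG_1=(\cS\cap I)\cup\{f\},\qquad \cG_2=\cS\setminus I.
\]
The only point to check is that $a\vee g_j\notin\cG$ when $a\vee f\notin\cG$, or when $a\leq g_i$ with $i\neq j$. Otherwise we could raise $g_j$ to $f$, or $a$ to $g_i$, and reach a contradiction. So the maximal $\cG$-nested subsets of $\cG_1$ and $\cG_2$ are the sets listed in the statement.

Next we show, for $t=1,2$, that
\begin{equation}\label{eq:closed}
\emptyset\neq B\subseteq\cG_t\ \text{ and }\ b:=\textstyle\bigvee B\in\cG\quad\Longrightarrow\quad b\in\cG_t.
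\end{equation}
Suppose that $b$ is incomparable with some $r\in R$. The elements $a\in B$ with $a\not\leq r$ form a nonempty set, and each is incomparable with $r$, so that $a\vee r\notin\cG$. Stability gives $b\vee r\notin\cG$. Thus $b\in\cS$. For $t=1$ this suffices, since $b\leq f$ and $b$ is below no $g_i$. For $t=2$, suppose that $b\in I$. Then every element of $B$ lies below some $g_i$, and we raise it to that $g_i$. As $R$ is nested, only one $g_i$ can occur. So $b\leq g_i$, contradicting $b\in I$.

By \eqref{eq:closed}, a join of elements of $\cG_t$ lies in $\cG_t$ exactly when it lies in $\cG$. Hence $\cG_t$ is nestable and stable, and its nested sets are its $\cG$-nested subsets.

Finally, by Lemma \ref{lem:split} the sum $|K|+|M|$ is the same for all maximal inner $K$ and maximal outer $M$. So $|K|$ and $|M|$ are both constant, and the maximal nested sets of $\cG_t$ have equal size. Now repeat this argument in $\cG_t$ for a region $\{h\}$, whose inner sets are all the nested sets strictly below $h$. It shows that the maximal nested subsets of $\cG_t\cap[\hat 0,h]$ have equal size.
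\end{proof}

\begin{rmk}
In \cite{FL26} the set $\cG_2$ is called $\mathcal H$. The set $\cG_1$ is called $\cG^{\lceil R\rceil}$, and is defined by imposing the conditions for $g_1,\dots,g_k$ in turn, testing joins in the set obtained so far. This gives the same set, by \eqref{eq:closed} for the regions $\{f,g_1,\dots,g_j\}$. For a single element, a closure property of this kind appears in the proof of \cite[Lemma 2.23]{FL26}.
\end{rmk}

\section{The Universe Fan and its Residues}

We now determine the rays and links of $\cU_\cG$ and take Laplace transforms. Unless stated otherwise, $\cG$ is an arbitrary nestable set.

\subsection{The rays}

Since $F_{\hat 1}=-m_{\hat 1}$, the causal inequalities force $m_{\hat 1}=0$. On this hyperplane our forms $F_a$ with $a\neq\hat 1$ agree with those of \cite[Definition 3.2]{FL26}, so the two fans are the same. If $\hat 1\in N$, then taking $p_{\hat 1}$ large shows that $U_N$ spans the coordinate subspace $\RR^{2N}\cap\{m_{\hat 1}=0\}$. We integrate with the coordinate measure on this subspace, and write $\cL(U_N)$ for the Laplace transform. Maximal nested sets and maximal outer sets always contain $\hat 1$.

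\begin{lem}\label{lem:values}
Let $R=\{f,g_1,\dots,g_k\}$ be a causal region. The forms $p_f$, $m_{g_1},\dots,m_{g_k}$ and $F_a$ for $a\in I(R)$ take the value $1$ on $w_R$. All other causal forms vanish on $w_R$.
\end{lem}

\begin{proof}
The term $f^+$ contributes $1$ to $F_a(w_R)$ if $a<f$, and the term $g_i^-$ contributes $-1$ if $a\leq g_i$. The latter happens for at most one $i$, and it implies $a<f$.
\end{proof}

In particular, $w_R\in U_N$ if and only if $R\subseteq N$. We call a causal form \emph{tight} for $R$ if it vanishes on $w_R$.

\begin{prop}\label{prop:rays}
The extreme rays of $U_N$ are spanned by the vectors $w_R$, for the causal regions $R\subseteq N$. These vectors generate $U_N$.
\end{prop}

\begin{proof}
If all tight forms for $R$ vanish at a point, its only possibly nonzero coordinates are $p_f$ and the $m_{g_i}$, and $0=F_{g_i}=p_f-m_{g_i}$ there. So the tight forms cut out the line $\RR w_R$, and $w_R$ is extreme.

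Conversely, let $0\neq x\in U_N$. Choose $f$ maximal in the support $S=\{b\in N\mid p_b(x)+m_b(x)>0\}$. Then $0\leq F_f(x)=-m_f(x)$, so $m_f(x)=0$ and $p_f(x)>0$. Let $g_1,\dots,g_k$ be the maximal elements of $\{g<f\mid m_g(x)>0\}$. Then $R=\{f,g_1,\dots,g_k\}\subseteq N$ is a causal region.

Take $a\in I(R)$. Any $b\in S$ with $b\geq a$ is comparable with $f$, so $b\leq f$. It is below no $g_i$, so $m_b(x)=0$. Hence $F_a(x)\geq p_f(x)>0$. By Lemma \ref{lem:values}, every causal form that is positive on $w_R$ is therefore positive on $x$. So $x-\varepsilon w_R\in U_N$ for small $\varepsilon>0$, and if $x$ is extreme it is a multiple of $w_R$. As $U_N$ lies in an orthant, its extreme rays generate it.
\end{proof}

\subsection{Links and factorization}\label{sec:links}

Fix a causal region $R=\{f,g_1,\dots,g_k\}$. A \emph{chord} of $R$ is an element $h$ such that $\{h\}$ is inner. It cuts $R$ into the two causal regions
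\[
R_h^+:=\{h\}\cup\{g_i\mid g_i<h\},\qquad R_h^-:=\{f,h\}\cup\{g_i\mid g_i\not<h\}.
\]
Both interiors are contained in $I(R)$. This is clear for $R_h^-$. For $R_h^+$, note that if $a<h$ and $a\leq g_i$, then $g_i$ is comparable with $h$, so $g_i<h$. Lemma \ref{lem:values}, applied to $R$ and to its two halves, now gives:
\begin{equation}\label{eq:halves}
\begin{gathered}
\text{the only tight form for $R$ that is nonzero on $w_{R_h^+}$ is $p_h$},\\
\text{the only tight form for $R$ that is nonzero on $w_{R_h^-}$ is $m_h$}.
\end{gathered}
\end{equation}

Let $\sigma$ be the linear map of $\RR^{2\cG}$ that sends $h^\pm$ to $w_{R_h^\pm}$ for every chord $h$ and fixes the other basis vectors. It changes $h^\pm$ by a sum of the fixed vectors $f^+,g_i^-$. So it is a lattice automorphism that fixes $w_R$ and $m_{\hat 1}$, and preserves $\RR^{2N}$ for each $N\supseteq R$.

Let $\Sigma_{\mathrm{in}}$ be the fan formed by the orthants $\RR_+^{2K}$, for $K$ inner, and their faces. Let $\cU_{\mathrm{out}}$ be the fan formed by the cones $U_M$, for $M$ outer, and their faces.

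\begin{thm}[Links]\label{thm:links}
For every inner set $K$ and outer set $M$, the map $\sigma$ carries $\RR_+^{2K}\times U_M/\langle w_R\rangle$ onto $U_{K\cup M}/\langle w_R\rangle$. It induces an isomorphism of fans
\[
\Sigma_{\mathrm{in}}\times\cU_{\mathrm{out}}/\langle w_R\rangle\ \cong\ \cU_\cG/\langle w_R\rangle.
\]
\end{thm}

\begin{proof}
For a nested set $N\supseteq R$, a point of $\RR^{2N}$ lies in $U_N+\RR w_R$ exactly when the tight forms are nonnegative on it. Indeed, adding a large multiple of $w_R$ makes the other causal forms positive. Each point of $\RR^{2(K\cup M)}$ is uniquely of the form
\[
x=\sigma(y+z)=\sum_{h\in K}\bigl(y_h^+w_{R_h^+}+y_h^-w_{R_h^-}\bigr)+z,\qquad y\in\RR^{2K},\ z\in\RR^{2M}.
\]
For $h\in K$ the tight forms $p_h,m_h$ vanish on $z$ and take the values $y_h^+,y_h^-$ on $x$. By \eqref{eq:halves}, every other tight form has the same value on $x$ as on $z$. So $x\in U_{K\cup M}+\RR w_R$ if and only if $y\geq0$ and $z\in U_M+\RR w_R$. By Lemma \ref{lem:split}, this matches the maximal cones of the two fans.
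\end{proof}

\begin{cor}[Residues]\label{cor:res}
The poles of $\Psi(L,\cG)$ are exactly the hyperplanes $E_R=0$. They are simple, and
\begin{equation}\label{eq:general}
\Res_{E_R=0}\Psi(L,\cG)=\Bigl(\sum_K\prod_{h\in K}\frac1{E_{R_h^+}E_{R_h^-}}\Bigr)\cdot\Res_{E_R=0}\sum_M\cL(U_M),
\end{equation}
where $K$ runs over the maximal inner sets and $M$ over the maximal outer sets.
\end{cor}

\begin{proof}
By Proposition \ref{prop:rays} and Lemma \ref{lem:laplace}, $\Psi(L,\cG)$ has at most simple poles, all on the hyperplanes $E_R=0$. Its residue there is the sum of $\cL(U_N/\langle w_R\rangle)$ over the maximal nested sets $N\supseteq R$. The residue is not zero: if $E$ is the sum of the tight forms, then $E$ is positive on each $U_N\setminus\RR w_R$, so every term is positive.

Write $N=K\cup M$ as in Lemma \ref{lem:split}. Since $\sigma$ preserves the measure and $E(\sigma h^\pm)=E_{R_h^\pm}$, Theorem \ref{thm:links} gives
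\[
\cL(U_N/\langle w_R\rangle)=\prod_{h\in K}\frac1{E_{R_h^+}E_{R_h^-}}\cdot\cL(U_M/\langle w_R\rangle).
\]
The last factor is the residue of $\cL(U_M)$, by Lemma \ref{lem:laplace}. Now sum over $K$ and $M$.
\end{proof}

\begin{cor}[Stable nestoids]\label{cor:stable}
If $(L,\cG)$ is a stable nestoid, then so are $([\hat 0,f],\cG_1)$ and $(L,\cG_2)$, and \eqref{eq:link} and \eqref{eq:res} hold.
\end{cor}

\begin{proof}
By Proposition \ref{prop:rays}, the cone $U_M$ is the same whether it is formed in $\cG$ or in $\cG_2$. So Lemma \ref{lem:stable} gives the first claim, together with $\Sigma_{\mathrm{in}}=\Sigma^{2\cG_1}/\langle f^+,f^-\rangle$ and $\cU_{\mathrm{out}}=\cU_{\cG_2}$. Theorem \ref{thm:links} then becomes \eqref{eq:link}. On the hyperplane $E_R=0$ we have
\[
E_{R_h^\pm}=E_h^\pm\pm\sum_{g_i<h}E_{g_i}^-,
\]
so \eqref{eq:general} becomes \eqref{eq:res}.
\end{proof}

\begin{cor}[Total energy]\label{cor:total}
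For every nestable set $\cG$ we have $\Res_{E_{\hat 1}^+=0}\Psi(L,\cG)=A(L,\cG)$.
\end{cor}

\begin{proof}
Take $R=\{\hat 1\}$ in \eqref{eq:general}. The inner sets are the nested sets not containing $\hat 1$, and $E_{R_h^\pm}=E_h^\pm$ on the hyperplane. The only outer set is $R$, and $\cL(U_R)=1/E_{\hat 1}^+$.
\end{proof}

This completes the proof of the theorem. We end with two examples in the boolean lattice on $\{1,2,3\}$, both with $R=\{\hat 1,1\}$. In each, $R$ is the only outer set and $\cL(U_R)=1/(E_{\hat 1}^+E_1^+E_R)$.

\begin{ex}[The pentagon]
Let $\cG=\{1,2,3,12,23,\hat 1\}$, as in Example \ref{ex:polygon}. The region $R$ is a quadrilateral with chords $12$ and $3$, and \eqref{eq:general} reads
\[
\Res_{E_R=0}\Psi(L,\cG)=\Bigl(\frac1{(E_{12}^++E_1^-)(E_{12}^--E_1^-)}+\frac1{E_3^+E_3^-}\Bigr)\frac1{E_{\hat 1}^+E_1^+}.
\]
\end{ex}

\begin{ex}[An unstable nestoid]\label{ex:unstable}
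Let $\cG=\{1,2,3,\hat 1\}$. The maximal inner sets are $\{2\}$ and $\{3\}$, so
\[
\Res_{E_R=0}\Psi(L,\cG)=\Bigl(\frac1{E_2^+E_2^-}+\frac1{E_3^+E_3^-}\Bigr)\frac1{E_{\hat 1}^+E_1^+}.
\]
Here $\cG_2=R$, while $\cG_1=\{2,3,\hat 1\}$ is itself nested and has shifted amplitude $1/(E_2^+E_2^-E_3^+E_3^-)$. So \eqref{eq:res} fails, although the residue still factorizes.
\end{ex}

\appendix

\section{Laplace Transforms of Cones}\label{app:laplace}

Let $U$ be a pointed rational polyhedral cone. Its Laplace transform is $\cL(U)=\int_Ue^{-E(x)}\,dx$, where $E$ is a linear form that is positive on $U\setminus\{0\}$, and the measure is normalized by the lattice in the span of $U$. Quotients carry the quotient lattice. The following is standard; compare \cite[Section 7.4.2]{ABL17}.

\begin{lem}\label{lem:laplace}
The function $\cL(U)$ is rational. Its poles are at most simple and lie on the hyperplanes $E(w)=0$, where $w$ runs over the primitive generators of the extreme rays of $U$. The restriction of $E(w)\cL(U)$ to $E(w)=0$ is $\cL(U/\langle w\rangle)$.
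\end{lem}

\begin{proof}
Every pointed polyhedral cone has a triangulation using only its extreme rays \cite[Section 3.1]{BR15}. A simplicial cone with generators $v_1,\dots,v_d$ contributes $|\det(v_1,\dots,v_d)|/\prod_jE(v_j)$. This proves the first two claims. Only the simplicial cones containing $w$ contribute to the residue. As $w$ is primitive, deleting it and passing to the quotient lattice does not change their determinants.

It remains to see that the images of these cones subdivide $U/\langle w\rangle$. For $x\in U$ and large $t$, the point $w+x/t$ lies in a cone containing $w$, so the images cover. If the class of $x$ were interior to two images, then $x+tw$ would be interior to both cones for large $t$, which is impossible.
\end{proof}

\end{document}
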